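\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Tor}{\operatorname{Tor}}

\title[Toric rings without Koszul filtrations]{Toric rings with a quadratic Gröbner basis\\ and no Koszul filtration}
\author{Claude}
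\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berghofer, Nicklasson, Thompson, and Westerbäck conjectured that a toric ring with a quadratic Gröbner basis has a Koszul filtration, and even a monomial one. We disprove this over every field and in every dimension at least two. Our examples are coordinate rings of smooth projective toric varieties, and they have no linear flag in any system of coordinates. Further, we use Koszul filtrations to prove the bound on Betti numbers proposed by Avramov, Conca, and Iyengar for strongly Koszul and universally Koszul algebras.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
There are two standard ways to prove that a commutative graded algebra is Koszul. One is to find a quadratic Gröbner basis of its defining ideal, possibly after a linear change of coordinates; the algebra is then called G-quadratic. The other, due to Conca, Trung, and Valla \cite{CTV}, is to find a Koszul filtration. This paper compares the two methods, mainly for toric rings.

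The two conditions are closely linked. A Koszul filtration consisting of a single chain yields a quadratic Gröbner basis, by Conca, Rossi, and Valla \cite{CRV}. A quadratic Gröbner basis in a reverse lexicographic order yields a linear flag, the first ingredient of a filtration, by Ene, Herzog, and Hibi \cite{EHH}. Yet neither condition implies the other. Algebras with a Koszul filtration that are not G-quadratic appear in \cite{Conca2014,DAli}. In the other direction, Berghofer, Nicklasson, Thompson, and Westerbäck \cite[Theorem 6.4]{BNTW} showed by computer that a certain Artinian G-quadratic algebra over $\mathbb{F}_3$ has no Koszul filtration; over $\mathbb{F}_2$ the same equations admit one. For toric rings the evidence pointed to a positive answer. Filtrations are known for Hibi rings \cite{EHH} and for rings of $2$-minors \cite{BNTW,DAli}, and the following was proposed in \cite[Conjecture 4.5]{BNTW}.

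\begin{con}\label{con_main}
Suppose that an ideal $I$ of a polynomial ring $S$ has a reduced Gröbner basis of quadratic binomials, the two terms of each being coprime. Then $S/I$ admits a Koszul filtration. If $I$ is toric, the ideals of the filtration can be chosen to be generated by variables.
\end{con}

Our main result, proved as Theorem \ref{thm_main}, shows that both assertions fail.

\begin{thm}\label{thm_A}
For every field $\K$ and every $d\ge1$ there is a standard graded toric ring $R$ over $\K$, with $\Proj R\cong(\PP^1)^d$, such that:
\begin{enumerate}
\item the toric ideal of $R$ has a quadratic Gröbner basis;
\item for any two linearly independent forms $f,g\in R_1$, the ideal $(f):g$ has a minimal generator of degree two.
\end{enumerate}
In particular, $R$ has no linear flag and no Koszul filtration.
\end{thm}
\noindent
The smallest of our examples is a smooth rational monomial curve of degree $552$ in $\PP^{70}$. The proof does not use a computer. By \cite[Theorem 1.1]{EHH}, these rings also have no quadratic reverse lexicographic Gröbner basis after any linear change of coordinates. With the toric coordinates kept fixed, this phenomenon is known from work of Sakamoto \cite{Sakamoto}.

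The closest earlier result is Berghofer's theorem \cite{Berghofer} that the pinched Veronese has no Koszul filtration over any field. That ring has no quadratic Gröbner basis in its toric coordinates \cite{CDR}, so it does not test Conjecture \ref{con_main}. We take from \cite{Berghofer} the plan of ruling out all two-generated ideals in a ring of depth one, and the description of $(f):g$ through $\gcd(f,g)$. To treat all pairs $f,g$ at once we count orders of vanishing, which reduces the problem to inequalities in additive combinatorics. The difficulty is to satisfy these inequalities while keeping a quadratic Gröbner basis.

We also show that filtrations control Betti numbers. Avramov, Conca, and Iyengar \cite{ACI} asked whether a Koszul algebra $R=S/I$ defined by $g$ quadrics always satisfies the \emph{Taylor bound} $\beta_i^S(R)\le\binom{g}{i}$. This is known for G-quadratic algebras and their quotients by regular sequences of linear forms, for almost complete intersections \cite{Mastroeni}, and for $g\le4$ \cite{BHI,MM}. We do not settle the question, but Corollary \ref{cor_betti} gives the following.

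\begin{thm}\label{thm_B}
Strongly Koszul algebras and universally Koszul algebras satisfy the Taylor bound. If the bound fails for some Koszul algebra, then a counterexample of least embedding dimension has no Koszul filtration.
\end{thm}

Section \ref{sec_prelim} fixes notation. Section \ref{sec_orders} gives a numerical condition that forces property (2) of Theorem \ref{thm_A}, and Section \ref{sec_GB} gives a criterion for property (1). In Section \ref{sec_example} we construct curves that meet both conditions. Theorem \ref{thm_B} is proved in Section \ref{sec_betti}, which is independent of Sections \ref{sec_orders}--\ref{sec_example}.

\section{Preliminaries}\label{sec_prelim}
\noindent
Throughout, $\K$ is a field, and $R=S/I$ is a standard graded $\K$-algebra with homogeneous maximal ideal $\m$. Here $S$ is a polynomial ring and $I$ contains no linear forms. We write $[a,b]$ for the set of integers from $a$ to $b$.

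\begin{num}[Koszul filtrations]\label{par_KF}
A \emph{Koszul filtration} of $R$ is a family $\cF$ of ideals, each generated by linear forms, with two properties. First, $\m\in\cF$. Second, every nonzero $\fa\in\cF$ properly contains some $\fb\in\cF$ such that $\fa/\fb$ is cyclic and $\fb:\fa\in\cF$. The family may be infinite. If it exists, then $R$ is Koszul and $R/\fa$ has a linear resolution over $R$ for all $\fa\in\cF$ \cite[Proposition 1.2]{CTV}. It follows that each $R/\fa$ is Koszul as well \cite[Section 3]{CDR}.

Applying the second property repeatedly, we can join any $\fa\in\cF$ to $(0)$ by a chain
\[
(0)\subset(y_1)\subset(y_1,y_2)\subset\dots\subset(y_1,\dots,y_m)=\fa
\]
in $\cF$. Here $y_1,\dots,y_m$ is a basis of $\fa_1$, and all the ideals $(y_1,\dots,y_{k-1}):y_k$ lie in $\cF$. Such a chain for $\fa=\m$, with the colon ideals only required to be generated by linear forms, is a \emph{linear flag} \cite{EHH}. Thus property (2) in Theorem \ref{thm_A} excludes linear flags, and hence Koszul filtrations.
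\end{num}

\begin{num}[Toric rings]\label{par_toric}
For a finite set $A\subset\Z_{\ge0}^d$, let $\K[A]$ be the standard graded algebra generated by the monomials $t^au$, $a\in A$, in $\K[t_1,\dots,t_d,u]$. We suppress $u$ and regard each $\K[A]_j$ as a space of polynomials in $t_1,\dots,t_d$. The \emph{toric ideal} $I_A$ is the kernel of the map $\K[x_a\mid a\in A]\to\K[A]$.

The \emph{sum} of a monomial $x_{a_1}\cdots x_{a_j}$ is $a_1+\dots+a_j$. Fix a term order. A monomial lies outside the initial ideal of $I_A$, and is then called \emph{standard}, exactly when it is the smallest monomial with its degree and sum. Call a monomial \emph{pairwise standard} if all its quadratic divisors are standard. Standard monomials are pairwise standard. Hence $I_A$ has a quadratic Gröbner basis if distinct pairwise standard monomials of the same degree always have distinct sums. The reduced Gröbner basis of a toric ideal consists of binomials with coprime terms \cite[Corollary 4.4]{Sturmfels}, so in this case the hypothesis of Conjecture \ref{con_main} holds.
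\end{num}

\begin{num}[Monomial curves]\label{par_curves}
Let $N\ge1$. We call a set $A\subseteq[0,N]$ \emph{complete} if $A+A=[0,2N]$. Then $0,N\in A$, so for each $j\ge2$ the sums of $j$ elements of $A$ fill $[0,jN]$. Consider the Cartesian power $A^d\subset\Z^d$. For $j\ge2$, the space $\K[A^d]_j$ consists of all polynomials of degree at most $jN$ in each variable. In particular, $\Proj\K[A^d]\cong(\PP^1)^d$.
\end{num}

\section{Orders of vanishing and linear colon ideals}\label{sec_orders}
\noindent
In this section we show that $(f):g$ cannot be generated by linear forms when $A$ has small overlap with each of its translates. For an integer $\delta\ge1$, put
\[
A_\delta=\{a\in A\mid a+\delta\in A\}.
\]

\begin{defn}\label{def_thin}
A set $A\subseteq[0,N]$ is \emph{thin} if for every $\delta\ge1$ there is a $T\in[0,N]$ such that
\begin{equation}\label{eq_thin}
\kappa m-\binom{\kappa}{2}\le T,\qquad\text{where }\kappa=|A_\delta\cap[0,T]|\text{ and }m=|A\cap[0,T]|.
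\end{equation}
\end{defn}

The left side of \eqref{eq_thin} counts the unordered pairs from a set of size $m$, repetition allowed, that meet a given subset of size $\kappa$. It is therefore increasing in $\kappa$ for $0\le\kappa\le m$. Note that $T$ may depend on $\delta$.

For a nonzero polynomial $v$ in one variable $t$, let $\ord v$ be its order of vanishing at $t=0$. The product of two spaces of polynomials means the span of all products of their elements.

\begin{lem}\label{lem_orders}
Let $A\subseteq[0,N]$ be thin, let $K$ be a field, and let $W\subset K[t]$ be the span of the monomials $t^a$, $a\in A$. Suppose $p,q\in K[t]$ are linearly independent and not both divisible by $t$, and set
\[
V=\{v\in K[t]\mid pv\in W\text{ and }qv\in W\}.
\]
Then $WV$ does not contain all of $1,t,\dots,t^N$.
\end{lem}
\begin{proof}
The space $V$ depends only on the span of $p$ and $q$. We may thus assume that $\ord p=0$ and $\ord q=\delta\ge1$. Choose $T$ for this $\delta$ as in Definition \ref{def_thin}.

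Put $U=pV\subseteq W$, and let $E$ be the set of orders of nonzero elements of $U$. If $0\ne v\in V$, then both $\ord(pv)$ and $\ord(qv)=\ord(pv)+\delta$ belong to $A$. Hence $E\subseteq A_\delta$. Choose $w_a\in W$ of order $a$ for each $a\in A$, taking $w_a\in U$ when $a\in E$. The $w_a$ form a basis of $W$, and those with $a\in E$ form a basis of $U$.

It follows that $WU$ is spanned by the products $w_aw_b$ such that the unordered pair $\{a,b\}$ meets $A_\delta$ in an element of $E$. Such a product vanishes modulo $t^{T+1}$ unless $a,b\le T$. By \eqref{eq_thin}, the image of $WU$ in $K[t]/(t^{T+1})$ has dimension at most $T$.

If $WV$ contained $1,t,\dots,t^N$, then $WU$ would contain $p,pt,\dots,pt^T$. These have orders $0,1,\dots,T$, so the image would have dimension $T+1$, a contradiction.
\end{proof}

\begin{thm}\label{thm_colon}
Let $A\subseteq[0,N]$ be complete and thin, let $d\ge1$, and let $R=\K[A^d]$. If $f,g\in R_1$ are linearly independent, then $(f):g$ has a minimal generator of degree two.
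\end{thm}
\begin{proof}
Put $J=(f):g$. Since $J_0=0$, we must show that $J_2\ne R_1J_1$. As in \cite[Lemma 2.1]{Berghofer}, write $f=hp$ and $g=hq$ with $p$ and $q$ coprime in $\K[t_1,\dots,t_d]$. They are not both constant, so we may assume that one of them involves $t=t_1$. Let $K=\K(t_2,\dots,t_d)$. By Gauss's lemma, $p$ and $q$ remain coprime in $K[t]$. They are therefore linearly independent over $K$ and not both divisible by $t$. Let $W$ and $V$ be as in Lemma \ref{lem_orders}, and note that $R_1\subseteq W$.

Suppose $r\in J_1$, say $gr=fr'$ with $r'\in R_1$. Then $qr=pr'$, so $r=pv$ and $r'=qv$ for some polynomial $v$. Thus $J_1\subseteq pV$.

On the other hand, let $0\le j\le N$. The polynomials $pt^j$ and $qt^j$ have degree at most $2N$ in each variable, so they lie in $R_2$ by \ref{par_curves}. The identity $g\cdot pt^j=f\cdot qt^j$ shows that $pt^j\in J_2$. If $J_2=R_1J_1$, we obtain $t^j\in WV$ for all $j\in[0,N]$. This contradicts Lemma \ref{lem_orders}.
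\end{proof}

\section{Quadratic Gröbner bases for monomial curves}\label{sec_GB}
\noindent
We next give a criterion for a quadratic Gröbner basis that involves only the standard monomials of degree two. Let $\{0,N\}\subseteq A\subseteq[0,N]$ and fix a term order. Define a graph $\Gamma$ on $A$, with loops allowed, by joining $a$ and $b$ when $x_ax_b$ is standard.

\begin{thm}\label{thm_GB}
The ideal $I_A$ has a quadratic Gröbner basis if the following two conditions hold.
\begin{enumerate}
\item The subgraph of $\Gamma$ induced on $A\setminus\{0,N\}$ has no loops and no triangles.
\item If $a,b\ne0$ and the monomials $x_ax_b$, $x_ax_N$, $x_bx_N$ are standard, then $a+b>N$.
\end{enumerate}
\end{thm}
\begin{proof}
We show by induction on $j$ that distinct pairwise standard monomials of degree $j$ have distinct sums. This is clear for $j\le2$, so let $j\ge3$.

A pairwise standard monomial divisible by $x_0$ is $x_0$ times a pairwise standard monomial of degree $j-1$. By induction, such monomials have distinct sums, and these sums are at most $(j-1)N$.

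Now take a pairwise standard monomial not divisible by $x_0$. By (1), at most two of its factors, counted with multiplicity, differ from $x_N$. It thus has the form $x_N^{j-2}x_ax_b$ with $a,b\ne0$, where $x_ax_b$, $x_ax_N$, and $x_bx_N$ are standard. By (2), its sum exceeds $(j-1)N$. The sum determines $a+b$, and hence the standard monomial $x_ax_b$. The claim follows, and \ref{par_toric} completes the proof.
\end{proof}

To pass to higher dimension we need a known fact about Segre products, see for example \cite{Sullivant}. We recall the short proof.

\begin{lem}\label{lem_segre}
If $I_A$ and $I_{A'}$ have quadratic Gröbner bases, then so does $I_{A\times A'}$.
\end{lem}
\begin{proof}
Order $A$ and $A'$ totally, and write the variables for $A\times A'$ as $z_{a,a'}$. Let $\pi$ and $\pi'$ be the maps on monomials that send $z_{a,a'}$ to $x_a$ and to $x_{a'}$. Compare monomials first by their images under $\pi$, and then by their images under $\pi'$, using the given term orders. Break ties by a lexicographic order in which $z_{a,a'}z_{b,b'}>z_{a,b'}z_{b,a'}$ whenever $a<b$ and $a'<b'$.

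Let $\mu$ be pairwise standard. A nonstandard quadratic divisor of $\pi(\mu)$ or $\pi'(\mu)$ would lift to one of $\mu$. So $\pi(\mu)$ and $\pi'(\mu)$ are standard, and are determined by the degree and sum of $\mu$. Moreover, $\mu$ has no divisor $z_{a,a'}z_{b,b'}$ with $a<b$ and $a'<b'$. Its factors can therefore be listed with first indices weakly increasing and second indices weakly decreasing. Hence $\pi(\mu)$ and $\pi'(\mu)$ determine $\mu$.
\end{proof}

\section{A toric ring with no Koszul filtration}\label{sec_example}
\noindent
We now exhibit sets to which both Theorem \ref{thm_colon} and Theorem \ref{thm_GB} apply.

\begin{exam}\label{ex_main}
Let $M\ge46$ and $N=12M$. Put $A=\{1,2\}\cup B\cup B'\cup C$, where
\begin{align*}
B&=\{3,\,6,\,9,\,13,\,16,\,17,\,19,\,20,\,22,\,23,\,26\},\\
B'&=[N-11,\,N-1],\\
C&=\{0,\,12,\,24,\dots,\,N\}.
\end{align*}
Each of $B$ and $B'$ contains exactly one element from every nonzero residue class modulo $12$. The set $A$ has $M+25$ elements. For $M=46$ it defines a curve of degree $552$ in $\PP^{70}$.
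\end{exam}

\begin{thm}\label{thm_main}
Let $A$ be the set from Example \ref{ex_main}, let $\K$ be any field, and let $d\ge1$. Then $R=\K[A^d]$ has all the properties listed in Theorem \ref{thm_A}.
\end{thm}

The proof takes three lemmas. Assign weights to the variables as follows:
\[
\begin{array}{c|ccccccc}
a&0&N&C\setminus\{0,N\}&B'&B&1&2\\ \hline
\text{weight of }x_a&-9&-1&0&1&3&4&8
\end{array}
\]
We order monomials by degree, then by total weight, and then lexicographically.

\begin{lem}\label{lem_standard}
The set $A$ is complete. For $s\in[0,2N]$, the standard quadratic monomial with sum $s$ is given below. When $12\nmid s$, the symbols $b\in B$ and $b'\in B'$ denote the elements congruent to $s$ modulo $12$.
\[
\begin{array}{lll}
\mathrm{(i)}&s\in A:&x_0x_s;\\
\mathrm{(ii)}&s>N,\ 12\mid s:&x_{s-N}\,x_N;\\
\mathrm{(iii)}&s>N,\ 12\nmid s:&x_{b'}\,x_{s-b'};\\
\mathrm{(iv)}&s<N,\ s\notin A,\ s>b:&x_b\,x_{s-b};\\
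\mathrm{(v)}&s=4,5,7,8,10,11,14:&x_1x_3,\ x_2x_3,\ x_1x_6,\ x_2x_6,\ x_1x_9,\ x_2x_9,\ x_1x_{13}.
\end{array}
\]
\end{lem}
\begin{proof}
The values in (v) are exactly the $s\in[0,N]\setminus A$ with $s<b$, so the five cases cover $[0,2N]$. We have $s-N\in C\setminus\{0\}$ in (ii), $s-b'\in C\setminus\{0\}$ in (iii), and $s-b\in C\setminus\{0,N\}$ in (iv). Thus the listed monomials exist, and $A$ is complete. We check that any other quadratic monomial $\mu$ with sum $s$ has larger weight. Note that $x_0\nmid\mu$ in all cases.

In (i), the listed monomial has weight at most $-1$. As $s\le N$, also $x_N\nmid\mu$, so $\mu$ has weight at least $0$.

In (ii), the listed monomial has weight at most $-1$. Again $x_N\nmid\mu$, so $\mu$ has weight at least $0$.

In (iii), the listed monomial has weight at most $1$. If neither index of $\mu$ lies in $C$, then $\mu$ has weight at least $2$. Otherwise one index lies in $C$, and the other is congruent to $s$ but differs from $b'$. The latter lies in $B\cup\{1,2\}$, so $\mu$ has weight at least $3-1=2$.

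In (iv), the listed monomial has weight $3$. Since $s\notin A$ we have $s<N-11$, so no index of $\mu$ lies in $B'\cup\{N\}$. If neither index lies in $C$, the weight is at least $6$. Otherwise the index outside $C$ is congruent to $s$ but differs from $b$. It is then $1$ or $2$, and the weight is at least $4$.

In (v), we use $A\cap[0,14]=\{0,1,2,3,6,9,12,13\}$. The only competing monomials are $x_2^2$ for $s=4$ and $x_2x_{12}$ for $s=14$. They have weights $16$ and $8$, whereas $x_1x_3$ and $x_1x_{13}$ have weight $7$.
\end{proof}

\begin{lem}\label{lem_quadratic}
The toric ideal $I_A$ has a quadratic Gröbner basis.
\end{lem}
\begin{proof}
We apply Theorem \ref{thm_GB}. By Lemma \ref{lem_standard}, every edge of $\Gamma$ within $A\setminus\{0,N\}$ joins an element of $B\cup B'$ to an element of $C\cup\{1,2\}$. This subgraph is therefore bipartite, and condition (1) holds.

The nonzero neighbors of $N$ all lie in $B'\cup C$. A standard quadratic monomial with both indices in $(B'\cup C)\setminus\{0\}$ is of type (ii) or (iii), so its sum exceeds $N$. This is condition (2).
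\end{proof}

\begin{lem}\label{lem_thin}
The set $A$ is thin.
\end{lem}
\begin{proof}
Let $\delta\ge1$. We distinguish three cases.

\smallskip\noindent
Case 1: $\delta\notin A$. Then $0\notin A_\delta$, so \eqref{eq_thin} holds with $T=0$ and $\kappa=0$.

\smallskip\noindent
Case 2: $\delta\in C$ and $\delta\le N-24$. Take $T=11$, so that $A\cap[0,T]=\{0,1,2,3,6,9\}$ and $m=6$. Suppose $a\in A_\delta$ with $1\le a\le11$. Then $a+\delta$ is not divisible by $12$ and lies between $13$ and $N-13$, so it belongs to $B$. Comparing residues modulo $12$ leaves only $(a,\delta)=(1,12)$ and $(a,\delta)=(2,24)$. Counting $a=0$ as well, we get $\kappa\le2$. The left side of \eqref{eq_thin} is thus at most $2\cdot6-1=11=T$.

\smallskip\noindent
Case 3: $\delta\ge N-12$, or $\delta\in\{1,2\}\cup B$. Take $T=N-37$. The set $A\cap[0,T]$ consists of the $13$ elements of $\{1,2\}\cup B$ and $M-3$ elements of $C$, so $m=M+10$. We claim that $\kappa\le10$. Granting this, the left side of \eqref{eq_thin} is at most
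\[
10(M+10)-45=10M+55\le12M-37=T,
\]
because $M\ge46$.

If $\delta\ge N-12$, then $A_\delta\subseteq A\cap[0,12]$, which has $7$ elements. Now let $\delta\in\{1,2\}\cup B$ and $a\in A_\delta\cap[0,T]$. Then $a\le N-48$, so neither $a$ nor $a+\delta$ lies in $B'$. They are not both in $C$, since $12\nmid\delta$. Hence $a\le26$, and both belong to
\[
A\cap[0,52]=\{0,1,2,3,6,9,12,13,16,17,19,20,22,23,24,26,36,48\}.
\]
From this list we read off the sets $A_\delta\cap[0,T]$:
\[
\begin{array}{r|l@{\qquad}r|l}
\delta&A_\delta\cap[0,T]&\delta&A_\delta\cap[0,T]\\ \hline
1&0,1,2,12,16,19,22,23&17&0,2,3,6,9,19\\
2&0,1,17,20,22,24&19&0,1,3,17\\
3&0,3,6,9,13,16,17,19,20,23&20&0,2,3,6,16\\
6&0,3,6,13,16,17,20&22&0,1,2,26\\
9&0,3,13,17&23&0,1,3,13\\
13&0,3,6,9,13,23&26&0,22\\
16&0,1,3,6,20&&
\end{array}
\]
Each has at most $10$ elements, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
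The set $A$ is complete by Lemma \ref{lem_standard}, so $\Proj R\cong(\PP^1)^d$ by \ref{par_curves}. The toric ideal of $R$ has a quadratic Gröbner basis by Lemmas \ref{lem_quadratic} and \ref{lem_segre}. The statement on colon ideals follows from Lemma \ref{lem_thin} and Theorem \ref{thm_colon}. By \ref{par_KF}, the ring $R$ has no linear flag and no Koszul filtration.
\end{proof}

\begin{rem}
The set $A$ arises by modifying the complete set $[1,11]\cup B'\cup C$. That set is not thin, and the shifts $\delta=1$ and $\delta=12$ are both to blame. Replacing $[1,11]$ by the scattered residue system $B$ makes the overlaps for small shifts have fewer than $12$ elements, which is what Case 3 needs.

The extra elements $1$ and $2$ restore completeness. To keep $\Gamma$ free of triangles they should not be joined to $C\setminus\{0\}$, so their residue classes need second representatives. We placed these at $13=1+12$ and $26=2+24$, at \emph{different} distances. No single shift by a multiple of $12$ then carries both $1$ and $2$ into $B$, which is what Case 2 needs.
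\end{rem}

\section{Koszul filtrations and Betti numbers}\label{sec_betti}
\noindent
We now turn to algebras that do have a filtration. For a finitely generated graded $S$-module $L$, write $P^S_L=\sum_i\beta_i^S(L)z^i$. We compare polynomials coefficientwise. An algebra $R=S/I$ with $I$ minimally generated by $g$ quadrics satisfies the Taylor bound if $P^S_R\le(1+z)^g$. The following argument adapts the familiar induction on variables for quadratic monomial ideals.

\begin{thm}\label{thm_betti}
Let $\cF$ be a Koszul filtration of $R$. If $R/\fa$ satisfies the Taylor bound for every nonzero $\fa\in\cF$, then so does $R$.
\end{thm}
\begin{proof}
We may assume $R\ne\K$. We identify $R_1$ with $S_1$ and put $g=\dim I_2$. Choose a nonzero linear form $x$ such that $(x)$ and $J=(0):x$ belong to $\cF$. Let $m=\dim J_1$ and $S'=S/(x)$. Since $I_2\cap xS_1=xJ_1$, the algebra $R/(x)$ is defined by $g-m$ quadrics.

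Let $F$ be the minimal free resolution of $R$ over $S$. The complex $F/xF$ of free $S'$-modules has homology $H_0=R/(x)$ and $H_1\cong J(-1)$, and no other homology. The spectral sequence from $\Tor^{S'}_i(H_j,\K)$ to $\Tor^S_{i+j}(R,\K)$ gives
\begin{equation}\label{eq_first}
P^S_R\le P^{S'}_{R/(x)}+zP^{S'}_J\le(1+z)^{g-m}+zP^{S'}_J.
\end{equation}

By \ref{par_KF}, there is a basis $y_1,\dots,y_m$ of $J_1$ such that each $\fd_k=(y_1,\dots,y_{k-1}):y_k$ lies in $\cF$. The module $J$ has a filtration whose factors are the $R/\fd_k$, up to shift. Each $\fd_k$ contains $x$. Put
\[
D_k=(\fd_k)_1,\qquad e_k=\dim D_k,\qquad q_k=\dim(I_2\cap D_kS_1).
\]
The algebra $R/\fd_k$ is defined by $g-q_k$ quadrics in the polynomial ring $S/(D_k)$, and this polynomial ring is a quotient of $S'$ by $e_k-1$ linear forms. The hypothesis therefore yields
\begin{equation}\label{eq_second}
P^{S'}_J\le\sum_{k=1}^m(1+z)^{n_k},\qquad\text{where }n_k=e_k-1+g-q_k.
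\end{equation}

It remains to bound $q_k$ from below. Let $Y_k$ be the span of $y_1,\dots,y_k$, with $Y_0=0$. For each $\ell\in D_k$, the space $I_2\cap D_kS_1$ contains a quadric congruent to $y_k\ell$ modulo $Y_{k-1}S_1$. Let $U$ be a subspace with $Y_{k-1}\subseteq U\subseteq D_k$ and $y_k\notin U$. The image of $I_2\cap D_kS_1$ in the domain $S/(U)$ then has dimension at least $e_k-\dim U$. Its kernel contains $xJ_1\cap US_1$, and so
\[
q_k\ge e_k-\dim U+\dim(xJ_1\cap US_1).
\]
There are three cases.
\begin{enumerate}
\item If $x\notin Y_k$, take $U=Y_{k-1}+\K x$. Then $q_k\ge e_k-k+m$, so $n_k\le g-m+k-1$.
\item If $x\in Y_k\setminus Y_{k-1}$, take $U=Y_{k-1}$. The kernel contains $xY_{k-1}$. Then $q_k\ge e_k$, so $n_k\le g-1$.
\item If $x\in Y_{k-1}$, take $U=Y_{k-1}$. Then $q_k\ge e_k-k+1+m$, so $n_k\le g-m+k-2$.
\end{enumerate}
If $x\notin J$, only case (1) occurs. Otherwise case (2) occurs for exactly one $k$, with case (1) before it and case (3) after it. Either way, the $m$ upper bounds for the $n_k$ are the numbers $g-m,\dots,g-1$ in some order. Now \eqref{eq_first} and \eqref{eq_second} give
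\[
P^S_R\le(1+z)^{g-m}+z\sum_{j=g-m}^{g-1}(1+z)^j=(1+z)^g.\qedhere
\]
\end{proof}

Following \cite[Definition 3.11]{CDR}, we call $R$ \emph{strongly Koszul} if $R_1$ has a basis $X$ such that $(X'):x$ is generated by a subset of $X$ whenever $X'\subset X$ and $x\in X\setminus X'$. We call $R$ \emph{universally Koszul} if $\fb:x$ is generated by linear forms whenever $\fb$ is generated by linear forms and $x\in R_1\setminus\fb$; see \cite{Conca2000}. Strongly Koszul algebras need not be G-quadratic \cite{DAli}.

\begin{cor}\label{cor_betti}
The Taylor bound holds for strongly Koszul algebras and for universally Koszul algebras. Moreover, suppose it holds for all Koszul $\K$-algebras of embedding dimension less than $n$. Then it holds for all $\K$-algebras of embedding dimension $n$ that have a Koszul filtration.
\end{cor}
\begin{proof}
In the strongly Koszul case, let $\cF$ consist of the ideals generated by subsets of $X$. In the universally Koszul case, let $\cF$ consist of all ideals generated by linear forms. In both cases $\cF$ is a Koszul filtration, and each quotient $R/\fa$ with $\fa\in\cF$ belongs to the same class as $R$. The first claim follows from Theorem \ref{thm_betti} by induction on the embedding dimension. The second follows from the same theorem, since $R/\fa$ is Koszul for every member $\fa$ of a Koszul filtration.
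\end{proof}

We close with a question that our method leaves open. The rings in Theorem \ref{thm_main} have depth one, and the proof depends on this: in a ring of larger depth, a regular sequence of linear forms $f,g$ gives $(f):g=(f)$. Does every \emph{normal} toric ring with a quadratic Gröbner basis have a Koszul filtration?

\end{document}
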